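\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Standard and Weyl Ordered Star Products on Cotangent Bundles:\\
A Short Proof by Normal Coordinates and Associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Pol}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\Sf}{\mathcal S}
\newcommand{\tS}{{\mathrm S}}
\newcommand{\tF}{{\mathrm F}}
\newcommand{\tW}{{\mathrm W}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\p}{\partial}
\newcommand{\cc}[1]{\overline{#1}}
\newenvironment{PROOF}{\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\medskip}
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROPOSITION}[LEMMA]{Proposition}
\newtheorem{THEOREM}[LEMMA]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
Bordemann, Neumaier and Waldmann showed that the standard ordering defined by a
torsion-free connection on $Q$ represents a homogeneous star product of Vey type
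on $T^*Q$, that this is a Fedosov star product, and that it is equivalent to two
star products of Weyl type. In this paper we give a short proof. The Leibniz rule
in normal coordinates bounds the order of the product in its first argument, and
associativity then bounds it in the second. Weyl ordering needs one integration
by parts. For the comparison with Fedosov's construction, his equations are
solved in closed form.
\end{abstract}

\section{Introduction}

A star product \cite{BFFLS78} deforms the multiplication of functions on a
symplectic manifold by a formal series of bidifferential operators. Such
deformations always exist \cite{DL83,Fed94}. On a cotangent bundle
$\pi:T^*Q\to Q$ one asks for more: the product should describe the composition of
differential operators on $Q$.

We begin with $Q=\mathbb R^n$ and write $\nu=\lambda/\mathrm i$. A function
$a(y,p)$ polynomial in $p$ is the {\em standard symbol} of the operator
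$a(y,\nu\p_y)$, in which all derivatives stand on the right. By the Leibniz rule,
standard symbols compose according to
\begin{equation}\label{flat}
 a\circ b=\sum_\beta\frac{\nu^{|\beta|}}{\beta!}\,\p_p^\beta a\;\p_y^\beta b .
\end{equation}
The {\em Weyl symbol} of the same operator is
$\exp(-\frac\nu2\p_{y^k}\p_{p_k})a$. Weyl symbols compose by the Moyal product,
and passing to the formal adjoint conjugates the Weyl symbol.

Now let $Q$ be any manifold with a torsion-free connection $\nabla$. The
{\em standard representation} applies the flat rule at the centre of each normal
chart: for $f\in C^\infty(T^*Q)[[\nu]]$ and $\psi\in C^\infty(Q)[[\nu]]$,
\begin{equation}\label{rho}
 (\varrho(f)\psi)(q)=\sum_\beta\frac{\nu^{|\beta|}}{\beta!}\,
 \p_p^\beta f(q,0)\;\p_y^\beta\big|_{y=0}\,\psi(\exp_qy).
\end{equation}
The geodesic spray $D=y^i\p_{q^i}-\Gamma^k_{ij}y^iy^j\p_{y^k}$ acts on
polynomials in $y\in T_qQ$ as the symmetrized covariant derivative, and
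$e^D\psi$ is the Taylor series of $\psi(\exp_qy)$. So (\ref{rho}) is the
covariant standard ordering formula of \cite[Thm.~6.3]{BNW97a}.

Let $*=\sum_r\nu^rM_r$ be a star product on $T^*Q$. It is called
{\em homogeneous} \cite{DL83a} if $\mathcal H=p_i\p_{p_i}+\nu\p_\nu$ is a
derivation of it, and of {\em Vey type} if $M_r$ has order at most $r$ in each
argument. It is of {\em standard ordered type} if $(\pi^*\chi)*f=(\pi^*\chi)f$ for
all functions $\chi$ on $Q$. It is of {\em Weyl type} if the $M_r$ are real and
$M_r(f,g)=(-1)^rM_r(g,f)$. We prove the following statements, which together
make up the main result of Bordemann, Neumaier and Waldmann \cite{BNW97a}.
\begin{itemize}
\item The map $\varrho$ represents a unique homogeneous star product $*$, and
 $*$ is of Vey type and of standard ordered type (Theorem~\ref{StdThm}; cf.\
 Lemma~5.8 and Theorems~6.2, 6.3 of \cite{BNW97a}).
\item An explicit operator $N=\exp(\frac\nu2\Delta)$ turns $*$ into a homogeneous
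 star product $*_\tW$ of Weyl type, represented by $\varrho\circ N$
 (Theorem~\ref{WeylThm}; cf.\ Theorem~7.3 there).
\item The product $*$ is the Fedosov star product $*_\tS$ of standard ordered
 type of the lifted connection on $T^*Q$. It is equivalent to the Fedosov star
 product $*_\tF$ of Weyl type, which is homogeneous
 (Theorems~\ref{FedThm} and~\ref{EquivThm}; cf.\ Sections~3--5 there).
\end{itemize}

The difficulty lies in the first item. Any ordering rule gives an associative
product of functions polynomial in the momenta, but this product need not be
bidifferential; an example is given in \cite[Sect.~1]{BNW97a}. The earlier proofs
known to us settle the matter by working out how the product depends on both
factors. In \cite{BNW97a} this takes a Fedosov construction on $T^*Q$, a
computation of its representation, and an induction on orders. The second proof
in \cite[Sect.~3]{BNW97b}, extended to Lie algebroids in \cite{NW09}, does the
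same with a Fedosov recursion on $Q$. The analytic approach
\cite{Wid80,Pfl96,Pfl98} expands the symbol of a product in derivatives of a
phase function that compares the normal charts at neighbouring points. Here the
dependence on the second factor is never computed. Formula (\ref{flat}), read in
one normal chart, displays the dependence on the first factor, and
associativity does the rest.

Several ingredients are borrowed. Symbols in normal coordinates are classical
\cite{Und78,Wid80,Pfl98}. Lemma~\ref{KarLem} and its proof are due to Karabegov
\cite[Prop.~1]{Kar04}, who states it for products already known to be
bidifferential. Our point is that his argument does not use this hypothesis and
can therefore establish it. The operator $N$ and the adjoint formula come from
\cite{BNW97a}; only the derivation is changed. The link between Fedosov's
iteration and the exponential map goes back to \cite{EW93}, and Fedosov
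\cite{Fed01} described the flat connection of the Riemannian symbol calculus by
means of the exponential map. Flat connections linear in the momenta are also
used in \cite{BNW97b,BGS22,BS26}. Sections~\ref{FedSec} and~\ref{EquivSec} follow
this idea and check that it gives exactly the normalized objects of
\cite{BNW97a}. No result of that paper is used in the proofs. Its Lie group
example, its example with $*_\tW\ne *_\tF$, and its auxiliary results are not
revisited.

\medskip
\noindent{\bf Convention:} The formal parameter $\lambda$ is real, so
$\cc\nu=-\nu$. Functions are complex-valued, repeated indices are summed, and
$\beta,\kappa$ are multi-indices. The curvature is
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, with
$R(\p_i,\p_j)\p_l=R^k_{lij}\p_k$. We write $\Pol_k$ for the smooth functions on
$T^*Q$ that are homogeneous polynomials of degree $k$ in $p$ (zero if $k<0$), and
$\Pol=\bigoplus_k\Pol_k$. Every finite jet at a point of $T^*Q$ is the jet of an
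element of $\Pol$. Hence an identity between formal series of multidifferential
operators holds as soon as it holds on $\Pol$, and it can be checked over small
open subsets of $Q$. We call this the {\em jet principle}.

\section{The standard representation and its star product}\label{StdSec}

In this section we define the product on $\Pol[\nu]$ and then show that it is
bidifferential. All constructions commute with restriction to open subsets
of~$Q$.

Let $\mathrm{Diff}^m$ be the space of differential operators on $Q$ of order at
most $m$. For $f\in\Pol_k$ the operator $\nu^{-k}\varrho(f)$ lies in
$\mathrm{Diff}^k$ and has principal symbol $f$. By induction on $m$, the map
$\varrho$ sends $\bigoplus_{j\ge0}\nu^j\Pol_{m-j}$ bijectively onto
$\nu^m\mathrm{Diff}^m$. Thus it identifies $\Pol[\nu]$ with the algebra
$\bigoplus_m\nu^m\mathrm{Diff}^m$, and
\[
 \varrho(f*g)=\varrho(f)\varrho(g)
\]
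defines an associative product $*=\sum_r\nu^rM_r$ on $\Pol[\nu]$ with unit $1$.
The $M_r$ are real and map $\Pol_k\times\Pol_l$ to $\Pol_{k+l-r}$. The rules for
the principal symbol of a product and of a commutator give $M_0(f,g)=fg$ and
$M_1(f,g)-M_1(g,f)=\p_{p_i}f\,\p_{q^i}g-\p_{q^i}f\,\p_{p_i}g$.

For $g\in\Pol[\nu]$ and $q\in Q$, write the operator $\varrho(g)$ in the normal
coordinates $y\in T_qQ$ and let $g_q(y,p)$ be its standard symbol. This symbol is
smooth in $(q,y)$ near $y=0$. It is polynomial in $p$ and $\nu$ because
$\varrho(g)\in\bigoplus_m\nu^m\mathrm{Diff}^m$.

\begin{LEMMA}\label{LeibLem}
For $f,g\in\Pol[\nu]$ one has
\begin{equation}\label{leib}
 (f*g)(q,p)=\sum_\beta\frac{\nu^{|\beta|}}{\beta!}\,
 \p_p^\beta f(q,p)\;(\p_y^\beta g_q)(0,p).
\end{equation}
In particular, for fixed $g\in\Pol$ the map $M_r(\,\cdot\,,g)$ is a differential
operator of order at most $r$, with coefficients in $\Pol$ and with derivatives
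in $p$ only.
\end{LEMMA}
\begin{PROOF}
Definition (\ref{rho}) says that $f_q(0,p)=f(q,p)$. By (\ref{flat}) we have
$(f*g)_q=f_q\circ g_q$. Now put $y=0$.
\end{PROOF}

Recall the algebraic notion of order. A linear endomorphism $L$ of a commutative
unital algebra $\mathcal A$ has order $\le r$ if $[L,g]$ has order $\le r-1$ for
every $g\in\mathcal A$, where $g$ acts by multiplication and order $\le-1$ means
zero. By the Jacobi identity and induction, the commutator of operators of orders
$\le s$ and $\le t$ has order $\le s+t-1$.

\begin{LEMMA}\label{KarLem}
Let $*=\sum_r\nu^rM_r$ be an associative deformation of $\mathcal A$ by arbitrary
bilinear maps. If $M_r(\,\cdot\,,g)$ has order $\le r$ for all $r$ and $g$, then
$M_r(f,\,\cdot\,)$ has order $\le r$ for all $r$ and $f$.
\end{LEMMA}
\begin{PROOF}
Put $L_r=M_r(f,\,\cdot\,)$ and $K_j=M_j(\,\cdot\,,g)$, so that $K_0=g$. Left and
right multiplications commute, hence
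\[
 [L_r,g]=-\sum_{j=1}^r\,[L_{r-j},K_j].
\]
By induction on $r$, each term on the right has order $\le(r-j)+j-1=r-1$.
\end{PROOF}

\begin{THEOREM}\label{StdThm}
There is exactly one homogeneous star product $*$ on $T^*Q$ for which $\varrho$
is a representation. It is of Vey type and of standard ordered type. If
$i:Q\to T^*Q$ is the zero section, then $\varrho(f)\psi=i^*(f*\pi^*\psi)$.
\end{THEOREM}
\begin{PROOF}
Work over a convex chart of $Q$ and put $x=(q,p)$. By the two lemmas, $M_r$ has
order $\le r$ in each argument on the algebra $\Pol$. Fix a point $x_0$. Taylor's
formula writes an element of $\Pol$ as its Taylor polynomial of degree $r$ plus
terms $(x-x_0)^\beta h_\beta$ with $|\beta|=r+1$ and $h_\beta\in\Pol$. An operator
of order $\le r$ maps such a term to a function vanishing at $x_0$, as one sees
by expanding its $(r+1)$-fold commutator with the factors of $(x-x_0)^\beta$.
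Therefore
\[
 M_r(f,g)(x_0)=\sum_{|\beta|,|\kappa|\le r}
 \frac{\p^\beta f(x_0)\,\p^\kappa g(x_0)}{\beta!\,\kappa!}\;
 M_r\big((x-x_0)^\beta,(x-x_0)^\kappa\big)(x_0).
\]
The last factor is smooth in $x_0$ by the binomial formula. So $M_r$ extends to a
bidifferential operator of order $\le r$ in each argument.

By the jet principle these local extensions agree on overlaps, and the extended
product is associative, homogeneous and represented by $\varrho$. It is of
standard ordered type by (\ref{leib}). Since $\varrho(h)1=i^*h$ for every $h$, we
have $\varrho(f)\psi=\varrho(f)\varrho(\pi^*\psi)1=i^*(f*\pi^*\psi)$.

Finally, a smooth function on $T^*Q$ that is homogeneous of degree $k$ lies in
$\Pol_k$. So every homogeneous star product preserves $\Pol[\nu]$, where $\varrho$
is injective. This gives uniqueness.
\end{PROOF}

\section{Formal adjoints and the Weyl ordered star product}\label{WeylSec}

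In this section we obtain the operator $\Delta$ as minus the transpose of the
geodesic spray. Fix a real one-form $\alpha$ on $Q$ with $d\alpha=-\tr R$. For
example, one can define $\alpha$ by $\nabla\mu=\alpha\otimes\mu$ for any positive
density $\mu$. Conversely, $\tr R=d(\Gamma^k_{ik}dq^i)$, so in a convex chart $U$
we have $\alpha+\Gamma^k_{ik}dq^i=d\log m$ for some $m>0$. Then $\mu=m|d^nq|$
satisfies $\nabla\mu=\alpha\otimes\mu$, which determines it on $U$ up to a
constant factor. Put
\[
 \Delta=\p_{q^i}\p_{p_i}+p_k\Gamma^k_{ij}\p_{p_i}\p_{p_j}
        +(\Gamma^k_{ik}+\alpha_i)\p_{p_i},
 \qquad N=\exp\big(\tfrac\nu2\Delta\big).
\]
As $\Delta$ lowers the degree in $p$ by one, $N$ commutes with $\mathcal H$ and
preserves $\Pol[\nu]$.

\begin{LEMMA}\label{AdjLem}
The operator $\Delta$ does not depend on the chart. For $f\in\Pol[\nu]$, the
formal adjoint of $\varrho(f)$ on $U$ with respect to $\mu$ is
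$\varrho(N^2\cc f)$.
\end{LEMMA}
\begin{PROOF}
For a formal series $u(q,y)$ in $y$ whose coefficients have compact support in
$U$, consider the coordinate-independent pairing
\[
 \langle f,u\rangle=\int_U f(q,\p_y)u\big|_{y=0}\;\mu .
\]
The transposes of $y^i$, $\p_{y^k}$ and $\p_{q^i}$ are $\p_{p_i}$, $p_k$ and
$-\p_{q^i}-\p_{q^i}\log m$. Hence $\langle f,Du\rangle=-\langle\Delta f,u\rangle$,
which proves the first claim. Since $D$ is a derivation, $e^{\nu D}$ is
multiplicative. So for $\phi,\psi\in C_0^\infty(U)$,
\begin{align*}
 \int\cc\phi\;\varrho(f)\psi\;\mu
 &=\langle f,\cc\phi\,e^{\nu D}\psi\rangle
  =\langle f,e^{\nu D}(\psi\,e^{-\nu D}\cc\phi)\rangle\\
 &=\langle e^{-\nu\Delta}f,\psi\,e^{-\nu D}\cc\phi\rangle
  =\int\cc{\varrho(e^{\nu\Delta}\cc f)\phi}\;\psi\;\mu .
\end{align*}
All sums are finite because $f$ is polynomial in $p$.
\end{PROOF}

\begin{THEOREM}\label{WeylThm}
The map $f\mapsto N^2\cc f$ is an involutive antilinear anti-automorphism of $*$.
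The product $f*_\tW g=N^{-1}(Nf*Ng)$ is a homogeneous star product of Weyl type,
it satisfies $\cc{f*_\tW g}=\cc g*_\tW\cc f$, and it is represented by
$\varrho\circ N$.
\end{THEOREM}
\begin{PROOF}
Taking adjoints is an antilinear involution that reverses products, and $\varrho$
is injective on $\Pol[\nu]$. So the first claim follows from Lemma~\ref{AdjLem}
and the jet principle. Since $\cc{Nf}=N^{-1}\cc f$, we have
$N^{-1}N^2\cc{Nf}=\cc f$. Thus complex conjugation is an anti-automorphism of
$*_\tW$. The coefficients of $*_\tW$ as a series in $\nu$ are real and
$\cc\nu=-\nu$, so $*_\tW$ is of Weyl type. Homogeneity and the representation
carry over from~$*$.
\end{PROOF}

\section{Fedosov derivations in closed form}\label{FedSec}

In this section we identify $*$ with a Fedosov star product. We first recall the
definitions from \cite{Fed94} and \cite[Sects.~3, 4]{BNW97a}.

Write tangent vectors to $T^*Q$ as $y^i\p^h_{q^i}+\eta_i\p_{p_i}$, where
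$\p^h_{q^i}=\p_{q^i}+\Gamma^k_{ij}p_k\p_{p_j}$. The dual coframe consists of the
$dq^i$ and $\theta_i=dp_i-\Gamma^k_{ij}p_k\,dq^j$. Let $\W$ be the space of formal
series in $y,\eta,\nu$ with coefficients smooth on $T^*Q$, and let
$\W\otimes\Lambda$ be the space of $\W$-valued forms. In the {\em total degree},
$y$ and $\eta$ count once and $\nu$ counts twice. In a chart, $d$ denotes the
exterior derivative in $(q,p)$. Let $\sigma$ take the $0$-form part at $y=\eta=0$,
and put
\[
 \delta=dq^i\p_{y^i}+\theta_i\p_{\eta_i},\qquad
 \delta^{-1}=\tfrac1{k+l}\big(y^i\iota(\p^h_{q^i})+\eta_i\iota(\p_{p_i})\big).
\]
The second formula applies to $l$-forms of degree $k$ in $(y,\eta)$, with
$\delta^{-1}=0$ if $k=l=0$. Then
$\mathrm{id}=\sigma+\delta\delta^{-1}+\delta^{-1}\delta$.

The fibrewise product $\circ_\tS$ is (\ref{flat}) in the variables $(y,\eta)$. The
fibrewise Moyal product is $a\circ_\tF b=\Sf^{-1}(\Sf a\circ_\tS\Sf b)$ with
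$\Sf=\exp(\frac\nu2\p_{y^k}\p_{\eta_k})$. Below, $\bullet$ stands for $\tS$ or
$\tF$, and commutators are graded. For both products,
\begin{equation}\label{poisson}
 \tfrac1\nu[a,b]=\p_{\eta_k}a\wedge\p_{y^k}b-\p_{y^k}a\wedge\p_{\eta_k}b
\end{equation}
whenever $a$ and $b$ are both affine in $\eta$, or $a$ is linear in $(y,\eta)$.
For $\circ_\tF$ this also holds whenever $a$ is quadratic.

The lift $\nabla^0$ of $\nabla$ to $T^*Q$ acts on $\W\otimes\Lambda$ as
$\nabla_\tF=d+\frac1\nu\ad_\tF H$, where
\begin{equation}\label{H}
 H=\big(-\Gamma^k_{ij}\eta_ky^j+\tfrac13p_kR^k_{lij}y^ly^j\big)\,dq^i ,
\end{equation}
see Lemma~\ref{LiftLem}. Its curvature is $\mathcal R=dH+\frac1\nu H\circ_\tF H$.
Put $\nabla_\tS=\Sf\nabla_\tF\Sf^{-1}$. As $\Sf H-H$ is central,
$\nabla_\tS=d+\frac1\nu\ad_\tS H$. The {\em Fedosov derivations} are
$\D_\bullet=-\delta+\nabla_\bullet+\frac1\nu\ad_\bullet r_\bullet$, where
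$r_\bullet$ is the one-form of total degree $\ge3$ that solves
\begin{equation}\label{fed}
 \delta r=\mathcal R+\nabla_\bullet r+\tfrac1\nu\,r\circ_\bullet r,
 \qquad\delta^{-1}r=0 .
\end{equation}
There is at most one solution, since $r=\delta^{-1}\delta r$ and (\ref{fed})
determine it degree by degree. Likewise, if $a\in\W$ satisfies $\D_\bullet a=0$
and $\sigma a=f$, then $a=f+\delta^{-1}(\D_\bullet+\delta)a$, and so $a$ equals
\[
 \tau_\bullet f:=\sum_{k\ge0}\big(\delta^{-1}(\D_\bullet+\delta)\big)^kf .
\]
The coefficients of $\tau_\bullet$ are differential operators. The {\em Fedosov
products} $f*_\bullet g=\sigma(\tau_\bullet f\circ_\bullet\tau_\bullet g)$ are
therefore series of bidifferential operators.

Near the zero section of $TQ$ we may use $(q,z)$ with $z=\exp_qy$ as coordinates.
Let $V_i=\p_{q^i}+A_i^k(q,y)\p_{y^k}$ be the derivative $\p/\p q^i$ at fixed $z$,
and put $A^k=A^k_idq^i$. Lemma~\ref{JacLem} gives
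\begin{equation}\label{A}
 A^k_i=-\delta^k_i-\Gamma^k_{ij}y^j+B^k_i,\qquad
 B^k_i=\tfrac13R^k_{lij}y^ly^j+O(y^3),\qquad y^iB^k_i=0 .
\end{equation}
Functions of $y$ are regarded as elements of $\W$ through their Taylor series.

\begin{PROPOSITION}\label{GammaProp}
Equation (\ref{fed}) has the same solution for both products, and
\[
 \D_\bullet=d+\tfrac1\nu\,\ad_\bullet\gamma\qquad\mbox{with}\qquad
 \gamma=y^kdp_k+(p_k+\eta_k)A^k .
\]
\end{PROPOSITION}
\begin{PROOF}
Sorting $\gamma$ by degree in $(y,\eta)$ and using (\ref{A}), we get
\[
 \gamma=-p_kdq^k+(y^k\theta_k-\eta_kdq^k)+H+r,
\]
where $r$ is the part of degree $\ge3$ of $(p_k+\eta_k)B^k_idq^i$. The first term
is central. By (\ref{poisson}), $\frac1\nu\ad_\bullet$ of the second term is
$-\delta$. So it remains to show that $r$ solves (\ref{fed}).

From $y^iB^k_i=0$ we get $\delta^{-1}r=0$. Since $\gamma$ is affine in $\eta$,
(\ref{poisson}) gives for both products
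\begin{align*}
 d\gamma+\tfrac1\nu\gamma\circ_\bullet\gamma
 &=dp_k\wedge A^k+(p_k+\eta_k)\,dA^k
   +A^l\wedge\big(dp_l+(p_k+\eta_k)\p_{y^l}A^k\big)\\
 &=(p_k+\eta_k)\big(dA^k+A^l\wedge\p_{y^l}A^k\big).
\end{align*}
This vanishes because the coordinate vector fields $V_i$ commute. The part of
degree $\ge2$ of the left side is
$\mathcal R-\delta r+\nabla_\bullet r+\frac1\nu r\circ_\bullet r$.
\end{PROOF}

\begin{THEOREM}\label{FedThm}
For $f\in\Pol[\nu]$ one has $\tau_\tS f=f_q(y,p+\eta)$. The Fedosov product
$*_\tS$ equals the star product $*$ of Theorem~\ref{StdThm}.
\end{THEOREM}
\begin{PROOF}
Let $a=f_q(y,p+\eta)$. Then $\sigma a=f$ and
\[
 \D_\tS a=dp_k\,(\p_{p_k}a-\p_{\eta_k}a)
 +dq^i\Big(\p_{q^i}a+\tfrac1\nu\big[(p_k+\eta_k)A^k_i,a\big]_\tS\Big).
\]
The first bracket vanishes. The second is the standard symbol of
$[V_i,f_q(y,\nu\p_y)]$, evaluated at $(y,p+\eta)$. In the coordinates $(q,z)$ this
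is the commutator of $\p/\p q^i$ with $\varrho(f)$ acting in $z$, which is zero.
Hence $a=\tau_\tS f$. For $f,g\in\Pol[\nu]$ it follows that
\[
 \tau_\tS f\circ_\tS\tau_\tS g=(f_q\circ g_q)(y,p+\eta)=\tau_\tS(f*g).
\]
By the jet principle, this identity and $\D_\tS\tau_\tS f=0$ hold for all smooth
$f$ and $g$. Now apply~$\sigma$.
\end{PROOF}

\section{Equivalence of $*_\tS$ and $*_\tF$}\label{EquivSec}

In this section we show that the two Fedosov products differ by conjugation with
the square root of a Jacobian. With $\mu$ as in Section~\ref{WeylSec}, write
$\exp_q^*\mu=J(q,y)|d^ny|$ and define
\[
 Ea=J^{1/2}\circ_\tS a\circ_\tS J^{-1/2},\qquad
 \Phi=\Sf^{-1}E,\qquad T=\sigma\,\Phi\,\tau_\tS .
\]
A change of the chart or of the local density multiplies $J$ by a function of
$q$, which is central. So these maps are globally defined. The map $\Phi$ is an
isomorphism from $\circ_\tS$ to $\circ_\tF$. It is a series
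$\mathrm{id}+O(\nu)$ of real fibrewise differential operators, hence
$T=\mathrm{id}+\sum_{r\ge1}\nu^rT_r$ with real differential operators $T_r$.

\begin{THEOREM}\label{EquivThm}
For all $f,g\in C^\infty(T^*Q)[[\nu]]$,
\[
 T(f*_\tS g)=Tf*_\tF Tg,\qquad T\mathcal Hf=\mathcal HTf,\qquad
 T(N^2\cc f)=\cc{Tf}.
\]
In particular, $*_\tF$ is a homogeneous star product of Weyl type, equivalent to
$*_\tS$ and to $*_\tW$, and represented by $\varrho\circ T^{-1}$.
\end{THEOREM}
\begin{PROOF}
Put $\vartheta=\frac12\p_{y^k}A^k$. Then $\Sf\gamma=\gamma+\nu\vartheta$, so
$\Sf\D_\tF\Sf^{-1}=\D_\tS+\ad_\tS\vartheta$. The density $J|d^nq\,d^ny|$ equals
$|d^nq|\,\mu(z)$ and is therefore invariant under $V_i$. This means
$V_iJ=-J\,\p_{y^k}A^k_i$. On functions of $(q,y)$ the derivation $\D_\tS$ acts as
$dq^iV_i$, whence $\D_\tS J^{\pm1/2}=\mp\vartheta J^{\pm1/2}$. The Leibniz rule
gives $E\D_\tS=(\D_\tS+\ad_\tS\vartheta)E$, that is, $\Phi\D_\tS=\D_\tF\Phi$.
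Consequently $\Phi\tau_\tS f=\tau_\tF Tf$. Applying $\sigma\Phi$ to
$\tau_\tS(f*_\tS g)=\tau_\tS f\circ_\tS\tau_\tS g$ proves the first identity.

For the other two we may take $f\in\Pol[\nu]$. By Theorem~\ref{FedThm},
$Tf(q,p)$ is the value at $(0,p)$ of the Weyl symbol of the operator
\begin{equation}\label{half}
 J^{1/2}\,f_q(y,\nu\p_y)\,J^{-1/2}.
\end{equation}
This description preserves the joint degree in $(p,\nu)$, so $T$ commutes with
$\mathcal H$. Multiplication by $J^{1/2}$ is an isometry from the inner product of
$J|d^ny|$ to that of $|d^ny|$. By Lemma~\ref{AdjLem}, replacing $f$ with
$N^2\cc f$ therefore replaces (\ref{half}) with its flat adjoint, which conjugates
the Weyl symbol. This is the third identity. It makes complex conjugation an
anti-automorphism of $*_\tF$, and the Weyl type follows as in
Theorem~\ref{WeylThm}.
\end{PROOF}

\noindent{\bf Remark:} The automorphism $E$ is the one found by a cohomological
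argument in \cite[Thm.~5.2]{BNW97a}. Indeed, $E=e^{-\ad_\tS h}$ for
$h=-\frac12\log(J/m)$. This $h$ satisfies $\sigma h=0$ and
$dq^iV_ih=\frac12(\p_{y^k}B^k_i\,dq^i+\alpha)$, and these conditions define the
element $h$ used in \cite[Sect.~7]{BNW97a}. The involution $C_\tS$ of that section
is thus $f\mapsto T^{-1}\cc{Tf}$, and the third identity above is the equation
$C_\tS f=N^2\cc f$ of \cite[Thm.~7.3]{BNW97a}. Using $E$ in place of $\Phi$ gives
the equivalence of $*_\tS$ with the intermediate product $*'$, which belongs to
$\Sf\D_\tF\Sf^{-1}$.

\appendix
\section{The lifted connection and Jacobi fields}

Here we verify (\ref{H}) and (\ref{A}). Let $X^h$ denote the horizontal lift of a
vector field and $\xi^v$ the vertical lift of a one-form on $Q$. The connection
$\nabla^0$ of \cite[Def.~A.4]{BNW97a} is defined at a covector $p$ by
\[
 \nabla^0_{X^h}Y^h=(\nabla_XY)^h
 +\tfrac13\,p\big(R(X,Y)\,\cdot\,+R(X,\,\cdot\,)Y\big)^v,\qquad
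 \nabla^0_{X^h}\xi^v=(\nabla_X\xi)^v,
\]
and by the requirement that both kinds of lifts be parallel in vertical
directions. In that paper the curvature term is written as
$\frac12R(X,Y)Z-\frac16(R(Z,X)Y+R(Z,Y)X)$. This equals
$\frac13(R(X,Y)Z+R(X,Z)Y)$ by the first Bianchi identity.

\begin{LEMMA}\label{LiftLem}
The connection $\nabla^0$ acts on $\W\otimes\Lambda$ as $d+\frac1\nu\ad_\tF H$,
with $H=H_i\,dq^i$ as in (\ref{H}).
\end{LEMMA}
\begin{PROOF}
In vertical directions, a parallel vector has constant components $(y,\eta)$. In
the direction $\p^h_{q^i}$ its components satisfy
\[
 \dot y^k=-\Gamma^k_{ij}y^j=\p_{\eta_k}H_i,\qquad
 \dot\eta_l=\Gamma^k_{il}\eta_k-\tfrac13p_k(R^k_{lij}+R^k_{jil})y^j=-\p_{y^l}H_i .
\]
So the induced connection on functions of $(y,\eta)$ is
$d+\p_{\eta_k}H\,\p_{y^k}-\p_{y^k}H\,\p_{\eta_k}$. Now use (\ref{poisson}).
\end{PROOF}

\begin{LEMMA}\label{JacLem}
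The coefficients $A^k_i$ satisfy (\ref{A}).
\end{LEMMA}
\begin{PROOF}
Define $B$ by the first equation of (\ref{A}). Moving $(q,y)$ along the vector
$X^iV_i$ varies the geodesic $c(t)=\exp_q(ty)$ while keeping $c(1)$ fixed. The
variation is the Jacobi field $Z$ with $Z(0)=X$ and $Z(1)=0$, which is unique for
small $y$. As $\nabla$ is torsion-free,
\[
 Z'(0)^k=X^i(A^k_i+\Gamma^k_{ij}y^j)=-X^k+X^iB^k_i .
\]
In a parallel frame, the Jacobi equation $Z''=-R(Z,\dot c)\dot c$ gives first
$Z=(1-t)X+O(y^2)$ and then $Z''=-(1-t)R(X,y)y+O(y^3)$. Inserting this into
$0=Z(1)=X+Z'(0)+\int_0^1(1-t)Z''\,dt$ yields
$X^iB_i=\frac13R(X,y)y+O(y^3)$. For $X=y$ the Jacobi field is $(1-t)\dot c(t)$,
so $Z'(0)=-y$ and $y^iB_i=0$.
\end{PROOF}

\begin{thebibliography}{99}

\bibitem{BGS22} {\sc Basile, T., Grigoriev, M., Skvortsov, E.:}
{\it Covariant action for conformal higher spin gravity.} arXiv:2212.10336.

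\bibitem{BS26} {\sc Basile, T., Skvortsov, E.:}
{\it A simple construction of Heat Kernels and conformal anomalies via Fedosov
deformation quantization.} arXiv:2608.23784.

\bibitem{BFFLS78} {\sc Bayen, F., Flato, M., Fronsdal, C., Lichnerowicz, A.,
Sternheimer, D.:} {\it Deformation theory and quantization.}
Ann. Phys. {\bf 111}, 61--151 (1978).

\bibitem{BNW97a} {\sc Bordemann, M., Neumaier, N., Waldmann, S.:}
{\it Homogeneous Fedosov Star Products on Cotangent Bundles I: Weyl and Standard
Ordering with Differential Operator Representation.} arXiv:q-alg/9707030.

\bibitem{BNW97b} {\sc Bordemann, M., Neumaier, N., Waldmann, S.:}
{\it Homogeneous Fedosov Star Products on Cotangent Bundles II: GNS
Representations, the WKB Expansion, and Applications.} arXiv:q-alg/9711016.

\bibitem{DL83a} {\sc DeWilde, M., Lecomte, P. B. A.:}
{\it Star products on cotangent bundles.}
Lett. Math. Phys. {\bf 7}, 235--241 (1983).

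\bibitem{DL83} {\sc DeWilde, M., Lecomte, P. B. A.:}
{\it Existence of star products and of formal deformations of the Poisson Lie
algebra of arbitrary symplectic manifolds.}
Lett. Math. Phys. {\bf 7}, 487--496 (1983).

\bibitem{EW93} {\sc Emmrich, C., Weinstein, A.:}
{\it The differential geometry of Fedosov's quantization.} arXiv:hep-th/9311094.

\bibitem{Fed94} {\sc Fedosov, B.:}
{\it A simple geometrical construction of deformation quantization.}
J. Diff. Geom. {\bf 40}, 213--238 (1994).

\bibitem{Fed01} {\sc Fedosov, B.:}
{\it Pseudo-differential operators and deformation quantization.}
In: Quantization of Singular Symplectic Quotients, Progr. Math. {\bf 198},
Birkh\"auser, Basel 2001.

\bibitem{Kar04} {\sc Karabegov, A. V.:}
{\it On the inverse mapping of the formal symplectic groupoid of a deformation
quantization.} arXiv:math/0403488.

\bibitem{NW09} {\sc Neumaier, N., Waldmann, S.:}
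{\it Deformation quantization of Poisson structures associated to Lie
algebroids.} SIGMA {\bf 5}, 074 (2009).

\bibitem{Pfl96} {\sc Pflaum, M. J.:}
{\it A new concept of deformation quantization, I. Normal order quantization on
cotangent bundles.} arXiv:hep-th/9604144.

\bibitem{Pfl98} {\sc Pflaum, M. J.:}
{\it The normal symbol on Riemannian manifolds.}
New York J. Math. {\bf 4}, 97--125 (1998).

\bibitem{Und78} {\sc Underhill, J.:}
{\it Quantization on a manifold with connection.}
J. Math. Phys. {\bf 19}, 1932--1935 (1978).

\bibitem{Wid80} {\sc Widom, H.:}
{\it A complete symbolic calculus for pseudodifferential operators.}
Bull. Sci. Math. {\bf 104}, 19--63 (1980).

\end{thebibliography}
\end{document}
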